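# Nonlinear consensus on networks: the effective resistance criteria from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homs-Dones, Devriendt and Lambiotte classified the stability of equilibria in nonlinear consensus dynamics by the effective resistances of two weighted networks. We give a short proof of their criteria under the original hypotheses. It rests on one classical fact: the effective resistance is the best constant in a Cauchy–Schwarz inequality. The proof uses no Schur complements, no Kron reduction and no duality between Rayleigh quotients, and it treats finite and infinite resistances together. For completeness we also prove the two network reductions of the same paper.

## 1. Introduction

In a consensus model, each node of a network adjusts its state in response to its neighbours. Nonlinear interactions allow many equilibria, and at a given equilibrium some edges damp perturbations while others amplify them. The main theorem of Homs-Dones, Devriendt and Lambiotte [1] measures this competition by effective resistances. It consists of three criteria [1, Theorem 3.10, Proposition 3.12 and Theorem 3.14]. The first two were adapted from work of Devriendt and Lambiotte [2] on one particular coupling function.

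The proof in [1] has several layers. The criterion for one amplifying edge uses three facts about Schur complements: they split the inertia, they preserve Laplacians, and they preserve resistances. The criterion for several edges follows by a convex decomposition. The comparison between two resistances needs a separate duality lemma for quotients of semi-definite forms. Disconnected subnetworks are handled by a further proposition.

The same linear algebra appears in the study of signed Laplacians. Zelazo and Bürger [3] found the one-edge threshold using two Schur complements and a congruence, and Chen, Khong and Georgiou [4] rederived it by geometric and passivity arguments. The closest proof to ours that we know is by Franci, Besselink and van der Schaft [5, Theorem 1]. It treats one edge, by computing a kernel and then invoking eigenvalue monotonicity, and it uses the same electrical potential as we do. For many edges, Chen et al. [6] give an exact condition in terms of a resistance matrix. We have not consulted the proofs in [2] and [4], and rely on their descriptions in [1] and [6].

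The setting is the following. Let $\mathcal G=(\mathcal V,\mathcal E)$ be a connected undirected network on $n\ge2$ nodes. Give each edge an odd $C^1$ function $f_{ij}=f_{ji}$, and consider

$$\dot x_i=\sum_{j\sim i}f_{ij}(x_i-x_j),\qquad i\in\mathcal V. \tag{\#}$$

Our contribution is a proof of all three resistance criteria (Theorem 3.2 and Corollary 3.3) from a single inequality (Lemma 3.1). Firstly, the sharpness of the inequality gives instability. Secondly, summing it over the amplifying edges gives stability. The other general results of [1] are not needed for this. We prove them too, by standard changes of variables, in Sections 3.1, 3.3 and 3.4.

The ingredients are classical. Lemma 3.1 is Dirichlet's principle [7, Chapter 2], in the form used in analysis on fractals [8, Chapter 2]. The instability argument is the usual proof of Rayleigh monotonicity, and bounding an edge by its weight times its resistance is familiar from spectral sparsification [9]. We claim only the observation that these steps make up the whole proof.

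## 2. Mathematical preliminaries

Write $\mathbf b_{ij}=\mathbf e_i-\mathbf e_j$. A network with positive edge weights $c_{ij}$ has *Laplacian* and *energy*

$$L=\sum_{\{i,j\}}c_{ij}\,\mathbf b_{ij}\mathbf b_{ij}^\top,\qquad E(\mathbf u)=\mathbf u^\top L\mathbf u=\sum_{\{i,j\}}c_{ij}(u_i-u_j)^2 .$$

Thus $L$ is positive semi-definite. The vectors of zero energy form $\ker L$, and they are exactly the vectors that are constant on each connected component. The pseudoinverse $L^\dagger$ satisfies $LL^\dagger\mathbf b=\mathbf b$ whenever $\mathbf b\perp\ker L$.

As in [1], the *effective resistance* between distinct nodes is

$$r_{ij}=\mathbf b_{ij}^\top L^\dagger\,\mathbf b_{ij}$$

if they lie in the same component, and $r_{ij}=\infty$ otherwise.

An equilibrium of a $C^1$ vector field is *linearly stable* if all eigenvalues of the Jacobian have negative real part. It is *linearly unstable* if some eigenvalue has positive real part. By Lyapunov's linearisation theorem [10, Theorem 4.7], it is then asymptotically stable or unstable, respectively. As in [1], this is the only dynamical input.

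The *inertia* of a quadratic form lists its numbers of positive, negative and zero eigenvalues. By Sylvester's law, it is unchanged by an invertible linear change of variables. This is needed only in Sections 3.3 and 3.4.

## 3. Development of the proof

### 3.1. Equilibrium points and linearisation

Orient the edges arbitrarily. Let $d$ be the matrix with one column $\mathbf b_{ij}$ for each edge, and let $f$ apply $f_{ij}$ to the coordinate of that edge. Since the couplings are odd, (#) reads

$$\dot{\mathbf x}=d\,f(d^\top\mathbf x).$$

The edge variable $\mathbf y=d^\top\mathbf x$ ranges over $(\ker d)^\perp$. In this variable the equilibria therefore form the set $(\ker d)^\perp\cap f^{-1}(\ker d)$, as observed in [1].

The vector field is orthogonal to $\mathbf 1$ and invariant under translation along $\mathbf 1$. We follow [1] in studying stability within the invariant space $\langle\mathbf 1\rangle^\perp$.

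Fix an equilibrium $\mathbf x^\star$ and put $w_{ij}=f_{ij}'(x_i^\star-x_j^\star)$. This is symmetric in $i$ and $j$ because $f'_{ij}$ is even. Let $\mathcal G^+$ consist of the edges with $w_{ij}>0$, and $\mathcal G^-$ of those with $w_{ij}<0$. Both have node set $\mathcal V$ and weights $|w_{ij}|$. Denote their Laplacians, energies and resistances by $L^\pm$, $E^\pm$ and $r^\pm_{ij}$.

By the chain rule, the Jacobian is $J=d\operatorname{diag}(w)\,d^\top=L^+-L^-$, so

$$\mathbf u^\top J\mathbf u=E^+(\mathbf u)-E^-(\mathbf u).$$

Since $J$ is symmetric and $J\mathbf 1=\mathbf 0$, we have two tests.

- **(U)** If $E^+(\mathbf u)>E^-(\mathbf u)$ for some $\mathbf u$, then $\mathbf x^\star$ is linearly unstable.
- **(S)** If $E^+(\mathbf u)<E^-(\mathbf u)$ for every non-constant $\mathbf u$, then $\mathbf x^\star$ is linearly stable.

### 3.2. Effective resistance criteria

We first identify the resistance as a best constant.

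**Lemma 3.1.** *For distinct nodes $i,j$ of any weighted network and any real $c\ge 0$,*

$$(u_i-u_j)^2\le c\,E(\mathbf u)\ \text{ for all }\mathbf u\qquad\Longleftrightarrow\qquad r_{ij}\le c .$$

*Proof.* If $i$ and $j$ lie in different components, both statements are false: $r_{ij}=\infty$, and the indicator of the component of $i$ has zero energy.

Otherwise $\mathbf b_{ij}\perp\ker L$, so $\mathbf v=L^\dagger\mathbf b_{ij}$ satisfies $L\mathbf v=\mathbf b_{ij}\neq\mathbf 0$. In particular $r_{ij}=v_i-v_j=E(\mathbf v)>0$. The Cauchy–Schwarz inequality for the semi-definite form $L$ gives

$$(u_i-u_j)^2=(\mathbf u^\top L\mathbf v)^2\le E(\mathbf v)\,E(\mathbf u)=r_{ij}\,E(\mathbf u).$$

At $\mathbf u=\mathbf v$ both sides equal $r_{ij}^2>0$, so no smaller constant works. ∎

**Theorem 3.2** ([1, Theorem 3.14 and Proposition 3.12]). *Let $\mathbf x^\star$ be an equilibrium of (#).*

*(a) If $r^-_{ij}>r^+_{ij}$ for some pair of distinct nodes, then $\mathbf x^\star$ is linearly unstable.*

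*(b) If $w_{ij}r^-_{ij}>1$ for some edge of $\mathcal G^+$, then $\mathbf x^\star$ is linearly unstable.*

*(c) If $\mathcal G^+\cup\mathcal G^-$ is connected and $s:=\sum_{\{i,j\}\in\mathcal G^+}w_{ij}r^-_{ij}<1$, then $\mathbf x^\star$ is linearly stable.*

*Proof.* (a) The hypothesis makes $r^+_{ij}$ finite. If $E^+\le E^-$ held everywhere, Lemma 3.1 in $\mathcal G^+$ would give

$$(u_i-u_j)^2\le r^+_{ij}E^+(\mathbf u)\le r^+_{ij}E^-(\mathbf u)\qquad\text{for all }\mathbf u.$$

Lemma 3.1 in $\mathcal G^-$ would then give $r^-_{ij}\le r^+_{ij}$, a contradiction. So (U) applies.

(b) As $w_{ij}(u_i-u_j)^2$ is one of the terms of $E^+(\mathbf u)$, Lemma 3.1 gives $r^+_{ij}\le 1/w_{ij}<r^-_{ij}$. Now use (a).

(c) Every resistance in the sum $s$ is finite, so Lemma 3.1 in $\mathcal G^-$ gives

$$E^+(\mathbf u)=\sum_{\{i,j\}\in\mathcal G^+}w_{ij}(u_i-u_j)^2\le s\,E^-(\mathbf u).$$

If $\mathbf u$ is non-constant, connectedness prevents both energies from vanishing. Hence $E^-(\mathbf u)>0$, so $E^+(\mathbf u)<E^-(\mathbf u)$ and (S) applies. ∎

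With a single amplifying edge, the two thresholds coincide.

**Corollary 3.3** ([1, Theorem 3.10 and Remark 3.11]). *Suppose that $\{i,j\}$ is the only edge of $\mathcal G^+$ and that $\mathcal G^+\cup\mathcal G^-$ is connected. The latter is automatic if all other edges have negative derivative. Then $\mathbf x^\star$ is linearly stable if $w_{ij}r^-_{ij}<1$, and linearly unstable if $w_{ij}r^-_{ij}>1$.*

*Proof.* Here $s=w_{ij}r^-_{ij}$, so these are parts (c) and (b). ∎

This completes the proof of the main theorem of [1].

*Remark 3.4.* The argument is quantitative. In case (c), it shows that $\mathbf u^\top J\mathbf u\le-(1-s)E^-(\mathbf u)$. In case (a) with $r^-_{ij}<\infty$, the potential $\mathbf v=(L^-)^\dagger\mathbf b_{ij}$ is an explicit witness of instability:

$$\mathbf v^\top J\mathbf v\ \ge\ r^-_{ij}\left(\frac{r^-_{ij}}{r^+_{ij}}-1\right)>0 .$$

### 3.3. Schur complement reduction

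In [1] this reduction comes before the resistance criteria, which depend on it. Here it is an independent statement. Its proof is the classical completion of the square behind Haynsworth's inertia formula.

**Theorem 3.5** ([1, Theorem 3.8]). *Assume that $\mathcal G^-$ is connected. Let $\mathcal M$ be the set of nodes that meet an edge of $\mathcal G^+$, let $\mathcal N=\mathcal V\setminus\mathcal M$, and assume both are non-empty. Then*

$$S=J_{\mathcal{MM}}-J_{\mathcal{MN}}J_{\mathcal{NN}}^{-1}J_{\mathcal{NM}}$$

*is well defined and $S\mathbf 1=\mathbf 0$. On the respective spaces $\langle\mathbf 1\rangle^\perp$, the inertia of $J$ is that of $S$ with $|\mathcal N|$ negative eigenvalues added. In particular, $\mathbf x^\star$ is linearly stable, or linearly unstable, exactly when $S$ is so on $\langle\mathbf 1\rangle^\perp$.*

*Proof.* A non-zero vector supported on $\mathcal N$ has $E^+=0$ and $E^->0$, so $J_{\mathcal{NN}}$ is negative definite. Put $H=-J_{\mathcal{NN}}^{-1}J_{\mathcal{NM}}$. The two block rows of $J\mathbf 1=\mathbf 0$ give $H\mathbf 1=\mathbf 1$ and then $S\mathbf 1=\mathbf 0$.

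For $\mathbf u=(\mathbf p,\mathbf q)\in\mathbb R^{\mathcal M}\times\mathbb R^{\mathcal N}$ we have

$$\mathbf u^\top J\mathbf u=\mathbf p^\top S\mathbf p+(\mathbf q-H\mathbf p)^\top J_{\mathcal{NN}}(\mathbf q-H\mathbf p).$$

Apply Sylvester's law to $(\mathbf p,\mathbf q)\mapsto(\mathbf p,\mathbf q-H\mathbf p)$, and discard the zero eigenvalue belonging to $\mathbf 1$ from both $J$ and $S$. ∎

### 3.4. Union of two networks in a node

The last reduction is proved in [1] through cycle spaces and a refinement of Cauchy's interlacing theorem. It is enough to fix the state of the common node. For sine coupling the result goes back to Canale and Monzón [11]. Sclosa [12] has extended it to Lyapunov stability for analytic coupling.

**Theorem 3.6** ([1, Section 3.5]). *Let $\mathcal G$ be the union of connected subnetworks $\mathcal A$ and $\mathcal B$ with exactly one common node $k$. A state is an equilibrium on $\mathcal G$ if and only if its restrictions are equilibria on $\mathcal A$ and $\mathcal B$. On the respective spaces $\langle\mathbf 1\rangle^\perp$, the inertia of $J$ is the sum of the inertias of $J_{\mathcal A}$ and $J_{\mathcal B}$.*

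*Proof.* In each of the three systems the equations sum to zero, so the equilibrium equation at $k$ is redundant. The remaining equations for $\mathcal G$ are exactly those for $\mathcal A$ together with those for $\mathcal B$.

Adding a constant to $\mathbf u$ does not change $\mathbf u^\top J\mathbf u$. By Sylvester's law, its inertia can therefore be computed on $\{u_k=0\}$ instead of $\langle\mathbf 1\rangle^\perp$, and likewise for $\mathcal A$ and $\mathcal B$. On that space, the two terms of

$$\mathbf u^\top J\mathbf u=\mathbf u_{\mathcal A}^\top J_{\mathcal A}\mathbf u_{\mathcal A}+\mathbf u_{\mathcal B}^\top J_{\mathcal B}\mathbf u_{\mathcal B}$$

involve disjoint sets of variables, so their inertias add. ∎

Iterating the theorem gives the reduction of a tree of motifs to its blocks.

## 4. Applications to concrete networks

We illustrate the argument on the three families considered in [1].

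### 4.1. Tree graphs

Theorem 3.6 reduces a tree to its individual edges. A state is an equilibrium exactly when every $f_{ij}(x_i-x_j)$ vanishes. The eigenvalues of $J$ on $\langle\mathbf 1\rangle^\perp$ then have the same signs as the numbers $w_{ij}$.

### 4.2. Cycle graphs

Suppose that $w_{ij}>0$ on one edge and $w_e<0$ on all the others. Then $\mathcal G^-$ is a path from $i$ to $j$. If $y_e$ are the increments of $\mathbf u$ along it, Lemma 3.1 becomes the sharp inequality

$$\Big(\sum_e y_e\Big)^2\le\Big(\sum_e|w_e|^{-1}\Big)\Big(\sum_e|w_e|\,y_e^2\Big).$$

By Corollary 3.3, the stability threshold is $w_{ij}\sum_e|w_e|^{-1}=1$.

### 4.3. Complete graphs

Let all edges carry the same coupling $\hat f$, with $\hat f(\alpha)=0$, $\hat f'(0)=p>0$ and $\hat f'(\alpha)=-q<0$. Put $n_0\geq 2$ nodes in state $0$ and the other $n_1\ge1$ in state $\alpha$. For two nodes $i,j$ of the first group, the potential in Remark 3.4 is a multiple of $\mathbf b_{ij}$, and

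$$E^+(\mathbf b_{ij})=2pn_0,\qquad E^-(\mathbf b_{ij})=2qn_1 .$$

So the equilibrium is unstable if $n_0/n>q/(p+q)$. Exchanging the groups, it is also unstable if $n_1\ge2$ and $n_0/n<p/(p+q)$. These are the thresholds of [1, Proposition 4.5].

## 5. Conclusion

Linear stability in (#) is a comparison between two energies, and an effective resistance is the best constant with which an energy controls one difference $u_i-u_j$. If the amplifying energy controls some difference better than the damping energy does, the equilibrium is unstable. If the damping energy controls all amplifying edges with total cost below one, and the edges of non-zero derivative connect the network, the equilibrium is stable. These two statements contain all the resistance criteria of [1].

## Appendix A. The duality lemma of [1]

Our proof bypasses [1, Lemma 3.13], which states that non-zero positive semi-definite matrices $A$ and $B$ satisfy

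$$\max_{\mathbf 0\neq\mathbf x\perp\ker B}\frac{\mathbf x^\top A\mathbf x}{\mathbf x^\top B\mathbf x}=\max_{\mathbf 0\neq\mathbf x\perp\ker A}\frac{\mathbf x^\top B^\dagger\mathbf x}{\mathbf x^\top A^\dagger\mathbf x}.$$

The statement is true. Substitute $\mathbf x=(B^\dagger)^{1/2}\mathbf z$ on the left and $\mathbf x=A^{1/2}\mathbf z$ on the right. The two sides become the squared operator norms of $A^{1/2}(B^\dagger)^{1/2}$ and of its transpose.

However, the proof in Appendix D of the arXiv version has a gap for singular matrices. It asserts that the two maxima also agree over $W=(\ker A+\ker B)^\perp$, which need not be invariant under $A$ and $B$. On three nodes, let $A$ be the Laplacian of the edge $\{1,2\}$ with weight $1$, and let $B$ be that of the path $1,3,2$ with weights $1$ and $2$. Then $W=\langle\mathbf b_{12}\rangle$, and the two quotients on $W$ are $4/3$ and $3/2$. The proof of Theorem 3.2 is independent of this step.
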